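\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MO}{\operatorname{MO}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[The a priori $\tan\Theta$ theorem in symmetric norms]{The a priori $\tan\Theta$ theorem holds in every symmetric norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

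\begin{abstract}
Let a part of the spectrum of a self-adjoint operator lie in a finite gap of the remaining spectrum, at distance $d$ from it. We consider off-diagonal perturbations of norm less than $\sqrt2\,d$. We prove that the tangents of the angles between the unperturbed and the perturbed spectral subspace are weakly majorized by the singular numbers of the coupling, divided by $d$. Hence the a priori $\tan\Theta$ theorem holds in all symmetric norms with the constant one, which is sharp for each of them. This answers a question of Baranov and Motovilov. The result is applied to perturbed Landau levels.
\end{abstract}

\subjclass[2020]{Primary 47A55; Secondary 47A62, 47B10, 15A42}
\keywords{Spectral subspace, off-diagonal perturbation, $\tan\Theta$ theorem, symmetric norm, Riccati equation}

\maketitle

\section{Introduction}
Bounds on the rotation of spectral subspaces are needed in the error analysis of eigenvalue methods \cite{dk,n}, in the block diagonalization of operator matrices \cite{amm,t}, and in the theory of operator Riccati equations \cite{kmm03,kmm05}.

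For subspaces of infinite dimension the largest angle of rotation is often not enough. For instance, a decaying potential added to the Landau Hamiltonian turns the eigenspace of a Landau level through a whole sequence of angles, and one would like to bound their sum. This calls for estimates in the trace norm and, more generally, in symmetric norms.

The abstract setting is as follows. In a Hilbert space $\calH=\calH_0\oplus\calH_1$ we consider
\begin{equation}\label{e:L}
L=A+V,\qquad A=\mat{A_0}00{A_1},\qquad V=\mat0B{B^*}0,
\end{equation}
where $A_0$ and $A_1$ are self-adjoint and $B$ is bounded. We assume that there are a finite interval $\Delta=(\la_-,\la_+)$ and a number $d>0$ with
\begin{equation}\label{e:gap}
\sigma(A_1)\cap\Delta=\emptyset,\qquad \emptyset\neq\sigma(A_0)\subset[\la_-+d,\,\la_+-d].
\end{equation}
Let $\Theta$ be the operator angle between $\calH_0$ and the spectral subspace of $L$ for $\Delta$. The classical $\tan\Theta$ theorem bounds $\tan\Theta$ in terms of the distance from $\sigma(A_1)$ to the \emph{perturbed} spectrum $\sigma(L)\cap\Delta$; see \cite{dk}, and \cite{kmm05,n} for spectra in the position \eqref{e:gap}. This distance is not known in advance. Kostrykin, Makarov, and Motovilov \cite{kmm05} showed that it stays positive if $\|V\|<\sqrt2\,d$, but it can tend to zero at this threshold.

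The first sharp bound that involves $d$ alone is due to Motovilov and Selin \cite{ms}, who proved
\begin{equation}\label{e:apriori}
\|\tan\Theta\|\le\frac{\|B\|}d
\end{equation}
for $\|V\|<d$. Albeverio and Motovilov \cite{am} extended it to $\|V\|<\sqrt2\,d$, and another proof was given in \cite{m}. This is the \emph{a priori $\tan\Theta$ theorem}. It concerns the operator norm only.

Recently, Baranov and Motovilov \cite{bm} obtained bounds on $\tan\Theta$ in symmetric norms, among them a universal one for $\|V\|<\sqrt2\,d$. They left the sharp value of its constant open. We take up this question in the following form: what is the least $c$ such that
\begin{equation}\label{e:question}
\|\tan\Theta\|_\Phi\le c\,\frac{\|B\|_\Phi}d
\end{equation}
for all symmetric norms $\|\cdot\|_\Phi$, whenever $\|V\|<\sqrt2\,d$? Combining \eqref{e:apriori} with the $\sin\Theta$ theorem of \cite{dk} gives $c\le\sqrt3$.

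We show that $c=1$. More precisely, Theorem \ref{t:main} states that
\[
\sum_{j=1}^ks_j(\tan\Theta)\le\frac1d\sum_{j=1}^ks_j(B),\qquad k\in\N,
\]
where $s_j$ denotes the $j$-th singular number. Equality can occur for all $k$ at once. The proof does not use \eqref{e:apriori}, which is the case $k=1$.

Our method resembles Philipp's treatment of relatively bounded perturbations of $J$-non-negative operators \cite{p}. There, the spectrum of an operator matrix is located by means of its Schur complement, and quadratic relative bounds are carried through a change of the scalar product, after which the surplus terms are absorbed. Here, we work with the angular operator $X$ of the perturbed subspace. A renormalization, well known in this context \cite{amm,kmm05}, makes $A_0+BX$ self-adjoint, and the Schur complement bounds its new norm. This yields a quadratic bound on $X$ relative to $B^*$ with error terms.

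Two further steps lead to symmetric norms. First, we subtract from an isometric copy of $B^*$ the term that appears in the proof of the $\sin\Theta$ theorem. Second, we restrict the resulting operator to spectral subspaces of $\Theta$, where the error terms can be absorbed. Its singular numbers are then estimated one by one, and the triangle inequality is used only once, at the very end.

Section \ref{s:prelims} collects the facts on singular numbers and angles that we need. Section \ref{s:renorm} contains the spectral enclosure and the renormalization, and Section \ref{s:absorb} the absorption argument. The main theorem is proved in Section \ref{s:main}. In Section \ref{s:appl} we return to the Landau Hamiltonian.

\medskip\noindent
{\bf Notation:} All Hilbert spaces are complex and separable. We write $\sigma(T)$ for the spectrum of $T$ and $|T|=(T^*T)^{1/2}$. Scalar multiples of the identity are denoted by the scalar. The orthogonal projection onto $\calH_0$ is $P$, and the spectral projection of $L$ for $\Delta$ is $Q$. We put $v:=\|B\|=\|V\|$.

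\section{Preliminaries}\label{s:prelims}
The singular numbers of a bounded, not necessarily compact, operator $T$ are
\[
s_j(T):=\sup_{\dim\calE=j}\ \inf_{x\in\calE,\ \|x\|=1}\|Tx\|,\qquad j\in\N,
\]
with $s_j(T):=0$ if the domain has dimension less than $j$. We use the following standard properties, see \cite[Ch.\ II]{gk}.
\begin{enumerate}
\item[(1)] We have $s_j(T)=s_j(T^*)=s_j(|T|)$ and $s_j(T_1TT_2)\le\|T_1\|\,\|T_2\|\,s_j(T)$.
\item[(2)] For each $k$, the sum $\sum_{j=1}^ks_j(\cdot)$ is a norm.
\item[(3)] Let $T\ge0$. If $f$ is continuous and increasing with $f(0)=0$, then $s_j(f(T))=f(s_j(T))$. If $0<y<s_j(T)$, the spectral subspace of $T$ for $[y,\infty)$ has dimension at least $j$.
\end{enumerate}
A symmetric norming function $\Phi$ defines the \emph{symmetric norm}
\[
\|T\|_\Phi:=\sup_k\Phi\big(s_1(T),\dots,s_k(T),0,\dots\big)\in[0,\infty].
\]
The Schatten norms are examples. By Ky Fan's lemma \cite[Ch.\ III, \S3]{gk}, the inequalities $\sum_{j\le k}s_j(T_1)\le\sum_{j\le k}s_j(T_2)$, $k\in\N$, imply $\|T_1\|_\Phi\le\|T_2\|_\Phi$ for every $\Phi$.

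The \emph{operator angle} is the operator $\Theta$ in $\calH_0$ given by $0\le\Theta\le\pi/2$ and $\sin^2\Theta=P(I-Q)|_{\calH_0}$. We write $\theta_j:=s_j(\Theta)$. One has $\|P-Q\|<1$ if and only if
\begin{equation}\label{e:graph}
\ran Q=\{x\oplus Xx:x\in\calH_0\}
\end{equation}
with a bounded operator $X:\calH_0\to\calH_1$, the \emph{angular operator}. In this case $\tan\Theta=|X|$ and $\arcsin\|P-Q\|=\arctan\|X\|$, see \cite{kmm03}.

Whenever \eqref{e:graph} holds, we use the operators
\[
\Lambda:=X^*X,\qquad G:=I+\Lambda,\qquad C:=G^{-1/2}=\cos\Theta,\qquad S:=\sin\Theta,
\]
as well as $Y:=XC$ and $C_1:=(I+XX^*)^{-1/2}$. The first four are functions of $\Theta$ and hence commute. Moreover,
\begin{equation}\label{e:trig}
Y^*Y=S^2=\Lambda C^2=I-C^2,\qquad C_1^2+YY^*=I,\qquad C_1Y=YC.
\end{equation}

\section{Spectral enclosure and renormalization}\label{s:renorm}
A shift and a scaling of $L$ change neither $\Theta$ nor $B/d$. In this section and the next we therefore assume that $\Delta=(-1,1)$. Then $0<d\le1$, and with $a:=1-d$ the condition \eqref{e:gap} means
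\begin{equation}\label{e:normal}
\|A_0\|\le a,\qquad\|A_1f\|\ge\|f\|\quad\text{for }f\in\dom A_1.
\end{equation}
The enclosure in the first lemma is known, cf.\ \cite{kmm05}. We include its short proof.

\begin{lem}\label{l:schur}
Let $v<\sqrt2\,d$, and let $r\ge0$ be the solution of $(r-a)(1+r)=v^2$. Then $r<1$ and
\[
\sigma(A+tV)\cap(-1,1)\subset[-r,r],\qquad t\in[0,1].
\]
The spectral projection $Q_t$ of $A+tV$ for $(-1,1)$ is norm continuous in $t$, and $Q_0=P$. Furthermore,
\begin{equation}\label{e:r}
r^2\le a\quad\text{if }d\le\tfrac13,\qquad\qquad r^2\le d+\tfrac12\quad\text{if }d\ge\tfrac13.
\end{equation}
\end{lem}
\begin{proof}
The function $\chi(\la):=(\la-a)(1+\la)=\la^2+d\la-a$ increases on $[0,\infty)$, and $\chi(1)=2d\ge2d^2>v^2$. Hence $r<1$. For $\la\in(r,1)$ we have $(A_1-\la)^{-1}\ge-(1+\la)^{-1}$. The Schur complement of $A+tV-\la$ thus satisfies
\[
A_0-\la-t^2B(A_1-\la)^{-1}B^*\le a-\la+\frac{v^2}{1+\la}=\frac{v^2-\chi(\la)}{1+\la}<0.
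\]
So it is boundedly invertible, and $\la\notin\sigma(A+tV)$. For $\la\in(-1,-r)$ apply this to $-(A+tV)$. Consequently, $Q_t$ is the Riesz projection for the fixed circle $|\la|=(1+r)/2$, which gives the continuity.

If $d\le\frac13$, then $\sqrt a\ge a\ge2d$, and so $\chi(\sqrt a)=d\sqrt a\ge2d^2$. If $\frac13\le d\le\frac12$, then
\[
\chi\Big(\sqrt{d+\tfrac12}\Big)=\big(2d-\tfrac12\big)+d\sqrt{d+\tfrac12}\ge\tfrac d2+\tfrac d2\ge2d^2.
\]
For $d\ge\frac12$ the bound in \eqref{e:r} follows from $r<1$.
\end{proof}

For the rest of this section, and in Section \ref{s:absorb}, we assume that \eqref{e:graph} holds. We set
\[
z:=\|L|_{\ran Q}\|\qquad\text{and}\qquad N:=CA_0+Y^*B^*.
\]
If $v<\sqrt2\,d$, then $z\le r$ by Lemma \ref{l:schur}. A priori, $N$ is merely bounded. The next lemma shows that it is bounded relative to $\cos\Theta$, with bound $z$.

\begin{lem}\label{l:renorm}
We have $\ran X\subset\dom A_1$ and
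\begin{equation}\label{e:ricc}
A_1X=YNG-B^*.
\end{equation}
Moreover,
\begin{equation}\label{e:relbound}
\|Nx\|\le z\|Cx\|,\qquad x\in\calH_0.
\end{equation}
\end{lem}
\begin{proof}
The subspace $\ran Q$ is contained in $\dom L$ and is invariant under $L$. With $Z:=A_0+BX$ this means that $\ran X\subset\dom A_1$ and $B^*+A_1X=XZ$.

Equip $\calH_0$ with the scalar product $(G\cdot,\cdot)$. Then $x\mapsto x\oplus Xx$ is unitary onto $\ran Q$ and carries $Z$ to $L|_{\ran Q}$. Hence $Z$ is self-adjoint with norm $z$ in the new scalar product, that is,
\[
GZ=Z^*G\qquad\text{and}\qquad\|G^{1/2}Zx\|\le z\|G^{1/2}x\|,\quad x\in\calH_0.
\]
Now $N=C(A_0+X^*B^*)=CZ^*=G^{1/2}ZG^{-1}$. This gives both \eqref{e:relbound} and $XZ=YNG$.
\end{proof}

The following abbreviations will be used twice. Given $x\in\calH_0$ and $y\in(0,1)$, we put $\gamma:=1-y$ and
\begin{equation}\label{e:vectors}
g:=A_0x,\qquad p:=Y^*B^*x,\qquad n:=NGx,\qquad h:=N(S^2-y)Gx.
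\end{equation}
We have $Nx=p+Cg$ and $\gamma G=I+(S^2-y)G$. Therefore
\begin{equation}\label{e:p}
p=\gamma n-h-Cg.
\end{equation}
By \eqref{e:normal} and \eqref{e:ricc}, $\|Xx\|\le\|A_1Xx\|=\|B^*x-Yn\|$. Squaring gives our basic estimate,
\begin{equation}\label{e:basic}
\|B^*x\|^2\ge(\Lambda x,x)+2\Re(p,n)-\|Sn\|^2.
\end{equation}

We first test it on approximate top singular vectors of $X$. Arguments of this type go back to \cite{ms,am,m}.

\begin{lem}\label{l:barrier}
If $d\ge\frac13$ and $v<\sqrt2\,d$, then $\|X\|^2\neq2d$.
\end{lem}
\begin{proof}
Suppose that $\|X\|^2=2d$, and choose $y:=\|S\|^2=2d/(1+2d)$. Then $\gamma=1/(1+2d)$ and $2\gamma-y=2a\gamma$. From \eqref{e:p} and \eqref{e:basic} we obtain, for $\|x\|=1$,
\begin{equation}\label{e:top}
v^2\ge(\Lambda x,x)+\big((2\gamma-S^2)n,n\big)-2\Re(Cg,n)-2\Re(h,n).
\end{equation}
We claim that
\begin{equation}\label{e:square}
\big((2\gamma-S^2)n,n\big)-2\Re(Cg,n)\ge-\tfrac9{16}a.
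\end{equation}
For $a=0$ this is clear, since then $g=0$ and $2\gamma-S^2\ge0$. For $a>0$ we complete the square and find the lower bound $-((2\gamma-S^2)^{-1}C^2g,g)$. The function $u\mapsto(1-u)/(2\gamma-u)$ is monotone on $[0,y]$, with the values $(1+2d)/2$ and $1/(2a)$ at the endpoints. Both are at most $9/(16a)$, because $(1-d)(1+2d)\le\frac98$. As $\|g\|\le a$, this proves \eqref{e:square}.

Now let $x$ run through a sequence of unit vectors with $(S^2-y)x\to0$. Then $h\to0$, the vectors $n$ stay bounded, and $(\Lambda x,x)\to2d$. Since $\frac9{16}\le2d$, we arrive at
\[
v^2\ge2d-\tfrac9{16}a\ge2d-2da=2d^2,
\]
a contradiction.
\end{proof}

\section{Lower bounds for a corrected coupling operator}\label{s:absorb}
By \eqref{e:trig}, the map $Wf:=C_1f\oplus Y^*f$ is an isometry from $\calH_1$ into $\calH_1\oplus\calH_0$. We study the operator $K:\calH_0\to\calH_1\oplus\calH_0$ defined by
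\begin{equation}\label{e:K}
Kx:=WB^*x-(YA_0x\oplus0)=(C_1B^*x-YA_0x)\oplus Y^*B^*x.
\end{equation}
The absorption of the error terms in \eqref{e:basic} rests on an elementary inequality.

\begin{lem}\label{l:scalar}
Let $m:=2d/(1+2d)$, $0<y\le m$, and $0\le u\le m$. Set $\gamma:=1-y$, $b:=a\gamma$, and $\mu:=\gamma d(1-y/m)$. Then
\begin{equation}\label{e:scalar}
u+\mu+\frac{b(1-u)(y+u)^2}{y^2+bu^2}\le2\gamma.
\end{equation}
\end{lem}
\begin{proof}
Put $\xi:=u/y$. We have $\mu=\gamma^2-b\gamma-\gamma y/2$ and
\[
\frac{b(y+u)^2}{y^2+bu^2}=1+b-\frac{(1-b\xi)^2}{1+b\xi^2}.
\]
Hence \eqref{e:scalar} is equivalent to
\begin{equation}\label{e:scalar2}
b(y-u)+\frac{y(3y-1)}2\le(1-u)\frac{(1-b\xi)^2}{1+b\xi^2}=:R.
\end{equation}
Note that $m\le\frac23$, and that $t\le m$ is equivalent to $a(1-t)\le1-\frac32t$. Taking $t=y$ and $t=u$, we get
\begin{equation}\label{e:b}
b\le1-\tfrac32y\qquad\text{and}\qquad b(1-u)\le\gamma\big(1-\tfrac32u\big).
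\end{equation}

\emph{Case 1: $u\le y$.} By \eqref{e:b} we have $1-b\xi\ge\frac32y+b(1-\xi)$ and
\[
\frac{1-u}{1+b\xi^2}\ge\frac{1-y}{2-\frac32y}\ge\frac13.
\]
Therefore
\[
R\ge\tfrac13\big(\tfrac94y^2+3yb(1-\xi)\big)=\tfrac34y^2+b(y-u).
\]
This implies \eqref{e:scalar2}, since $\frac34y^2\ge\frac12y(3y-1)$ for $y\le\frac23$.

\emph{Case 2: $u>y$.} If $y\le\frac13$, the left-hand side of \eqref{e:scalar2} is not positive. So let $y>\frac13$ and $\kappa:=3y-1>0$. It suffices to prove $R\ge\kappa y/2$. We use $s^2/t\ge2\kappa s-\kappa^2t$ for $t>0$, then $2-\kappa=3\gamma$, and then \eqref{e:b}:
\begin{align*}
R&\ge\kappa(1-u)\big[3\gamma-b(2\xi+\kappa\xi^2)\big]\\
&\ge\kappa\gamma\big[1-\tfrac12(2-3u)(2\xi-2+\kappa\xi^2)\big].
\end{align*}
Here $2\xi-2\le6(u-y)$ and $\kappa\xi^2\le4(3y-1)/(9y^2)\le1$. Since $0\le2-3u\le2-3y<1$, it follows that
\begin{align*}
(2-3u)(2\xi-2+\kappa\xi^2)&\le2(2-3u)(3u-3y)+(2-3u)\\
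&\le\tfrac12(2-3y)^2+(2-3y)\le\tfrac32(2-3y).
\end{align*}
Finally, $\gamma<\frac23$ yields
\[
R\ge\kappa\big[\gamma-\tfrac34\gamma(2-3y)\big]\ge\kappa\big[\gamma-\tfrac12(2-3y)\big]=\kappa y/2.\qedhere
\]
\end{proof}

\begin{thm}\label{t:K}
Assume \eqref{e:normal}, \eqref{e:graph}, and one of the following two conditions:
\begin{enumerate}
\item[\rm(i)] $z^2\le a$;
\item[\rm(ii)] $\|X\|^2\le2d$ and $z^2\le d+\frac12$.
\end{enumerate}
Then
\begin{equation}\label{e:sK}
s_j(K)^2\ge d\tan^2\theta_j+a\sin^2\theta_j,\qquad j\in\N.
\end{equation}
\end{thm}
\begin{proof}
Assume (i), and let $M:=C_1B^*-YA_0$ be the first component of $K$. By \eqref{e:trig} we have $C_1M=B^*-YN$. Hence \eqref{e:ricc} can be written as
\[
-A_1X=C_1M-YN\Lambda.
\]
The row operator $(C_1,-Y)$ is a contraction, because $C_1^2+YY^*=I$. Together with \eqref{e:normal} and \eqref{e:relbound} this gives
\[
(\Lambda x,x)\le\|Mx\|^2+\|N\Lambda x\|^2\le\|Kx\|^2+a\|C\Lambda x\|^2.
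\]
Since $C^2\Lambda^2=\Lambda-S^2$, we obtain $K^*K\ge d\Lambda+aS^2$. The right-hand side is an increasing function of $\Theta$, and \eqref{e:sK} follows.

Now assume (ii). With $m$ as in Lemma \ref{l:scalar} we then have
\[
\|S\|^2\le m\qquad\text{and}\qquad z^2\le d/m.
\]
We may suppose that $\theta_j>0$. Fix $0<y<\sin^2\theta_j$, let $\gamma$, $b$, and $\mu$ be as in Lemma \ref{l:scalar}, and put $\tau:=y/\gamma$. The spectral subspace $\calE$ of $S^2$ for $[y,\infty)$ has dimension at least $j$. Let $x\in\calE$. We use the vectors \eqref{e:vectors} and $w:=n-Cg$.

\emph{Step 1. (A quadratic form in $w$)} From \eqref{e:K} and \eqref{e:trig},
\[
\|Kx\|^2=\|B^*x\|^2-2\Re(p,Cg)+\|Sg\|^2.
\]
Inserting \eqref{e:basic}, we find
\[
\|Kx\|^2\ge(\Lambda x,x)+2\Re(p,w)-\|S(w+Cg)\|^2+\|Sg\|^2.
\]
By \eqref{e:p} we have $p=\gamma w-h-yCg$. Also, $\|Sg\|^2-\|SCg\|^2=\|S^2g\|^2$. Hence
\begin{equation}\label{e:form}
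\begin{split}
\|Kx\|^2\ge{}&(\Lambda x,x)+\big((2\gamma-S^2)w,w\big)+\|S^2g\|^2\\
&-2\Re(h,w)-2\Re\big((y+S^2)Cg,w\big).
\end{split}
\end{equation}

\emph{Step 2. (Absorption of the mixed terms)} On $\calE$ we have $0\le S^2-y\le m-y$. Moreover, $(S^2-y)G=\gamma(\Lambda-\tau)$. The relative bound \eqref{e:relbound} therefore yields
\begin{align*}
\|h\|^2&\le z^2\big((S^2-y)^2Gx,x\big)\\
&\le z^2(m-y)\gamma\big((\Lambda-\tau)x,x\big)\le\mu\big((\Lambda-\tau)x,x\big).
\end{align*}
Consequently,
\begin{equation}\label{e:h}
2|(h,w)|\le\mu\|w\|^2+\big((\Lambda-\tau)x,x\big).
\end{equation}
Let $\psi(u)$ denote the fraction in \eqref{e:scalar}. We claim that
\begin{equation}\label{e:g}
2\big|\big((y+S^2)Cg,w\big)\big|\le\big(\psi(S^2)w,w\big)+\|S^2g\|^2+\frac{ay^2}\gamma\|x\|^2.
\end{equation}
If $a=0$, then $g=0$ and there is nothing to prove. If $a>0$, the operator $D:=y^2/b+S^4$ is positive and boundedly invertible, and the left-hand side of \eqref{e:g} is at most
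\[
(Dg,g)+\big(D^{-1}(y+S^2)^2C^2w,w\big).
\]
The second operator is $\psi(S^2)$, and $(y^2/b)\|g\|^2\le(ay^2/\gamma)\|x\|^2$. This proves \eqref{e:g}.

\emph{Step 3. (Conclusion)} We insert \eqref{e:h} and \eqref{e:g} into \eqref{e:form}:
\[
\|Kx\|^2\ge\Big(\tau-\frac{ay^2}\gamma\Big)\|x\|^2+\big((2\gamma-S^2-\mu-\psi(S^2))w,w\big).
\]
As $\sigma(S^2)\subset[0,m]$, the last term is non-negative by Lemma \ref{l:scalar}. Furthermore, $\tau-ay^2/\gamma=d\tau+ay$. This holds for every $x\in\calE$, so that
\[
s_j(K)^2\ge\frac{dy}{1-y}+ay.
\]
Letting $y\uparrow\sin^2\theta_j$ gives \eqref{e:sK}.
\end{proof}

\begin{cor}\label{c:kyfan}
Under the assumptions of Theorem \ref{t:K},
\[
d\sum_{j=1}^k\tan\theta_j\le\sum_{j=1}^ks_j(B),\qquad k\in\N.
\]
If $a=0$, then even $d\tan\theta_j\le s_j(B)$ for all $j$.
\end{cor}
\begin{proof}
Since $a+d=1$, convexity and \eqref{e:sK} show that $s_j(K)\ge d\tan\theta_j+a\sin\theta_j$. On the other hand, $s_j(WB^*)=s_j(B)$ and $s_j(YA_0)\le a\,s_j(Y)=a\sin\theta_j$. By \eqref{e:K} and the triangle inequality,
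\[
\sum_{j=1}^k(d\tan\theta_j+a\sin\theta_j)\le\sum_{j=1}^ks_j(K)\le\sum_{j=1}^ks_j(B)+a\sum_{j=1}^k\sin\theta_j.
\]
The sines cancel. If $a=0$, then $K=WB^*$, and the second claim is \eqref{e:sK}.
\end{proof}

\section{A sharp $\tan\Theta$ theorem for symmetric norms}\label{s:main}
We now drop the normalization of $\Delta$ and no longer assume \eqref{e:graph}.

\begin{thm}\label{t:main}
Let $L$ be as in \eqref{e:L} and \eqref{e:gap}, and let $\|B\|<\sqrt2\,d$. Then $\|P-Q\|<1$ and
\begin{equation}\label{e:main}
\sum_{j=1}^ks_j(\tan\Theta)\le\frac1d\sum_{j=1}^ks_j(B),\qquad k\in\N.
\end{equation}
Consequently, for every symmetric norm,
\begin{equation}\label{e:mainnorm}
\|\tan\Theta\|_\Phi\le\frac{\|B\|_\Phi}d.
\end{equation}
If $\sigma(A_0)$ consists of a single point, then $s_j(\tan\Theta)\le s_j(B)/d$ for all $j\in\N$.
\end{thm}

\begin{rem}
The sharp constant does not depend on whether \eqref{e:question} is written with $B$ or with $V$. Indeed, $|V|=|B^*|\oplus|B|$, so $\|B\|_\Phi\le\|V\|_\Phi$, with equality for the operator norm. One may also use the angle $\widehat\Theta:=\arcsin|P-Q|$ on all of $\calH$, for which $\tan\widehat\Theta=|X|\oplus|X^*|$. Passing to $\widehat\Theta$ and $V$ lists each singular number in \eqref{e:main} twice, and thus $\|\tan\widehat\Theta\|_\Phi\le\|V\|_\Phi/d$.
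\end{rem}

The next examples show that the constant $1$ and the threshold $\sqrt2$ are optimal, and that the sums in \eqref{e:main} are needed.

\begin{ex}\label{ex:sharp}
(a) Let $T\ge0$ be any operator in $\calH_0$ with $\|T\|<\sqrt2\,d$. Put $\calH_1:=\calH_0\oplus\calH_0$, $\Delta:=(-d,d)$, and
\[
A_0:=0,\qquad A_1:=\mat0dd0,\qquad B:=\begin{pmatrix}T&0\end{pmatrix}.
\]
Then $\ker L=\{x\oplus0\oplus(-Tx/d):x\in\calH_0\}$, and the non-zero spectrum of $L$ consists of the points $\pm\sqrt{d^2+t^2}$, $t\in\sigma(T)$. Hence $\tan\Theta=T/d$. So equality holds in \eqref{e:main} and \eqref{e:mainnorm}, for all $k$ and $\Phi$ and for any prescribed singular numbers of $B$.

(b) Let $A_0=0$ in $\mathbb C$, $A_1=\diag(-d,d)$, and $B=(v,0)$. The eigenvalues of $L$ are $d$ and $\frac12(-d\pm\sqrt{d^2+4v^2})$. For $v\ge\sqrt2\,d$ none of them lies in $(-d,d)$, so that $Q=0$; cf.\ \cite{kmm05}.

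(c) Let $A_0=\diag(a,-a)$ with $0<a<1$, let $A_1=\diag(1,-1)$, and let all four entries of $B$ equal $\varepsilon$. The equation $A_1X-XA_0=XBX-B^*$ gives
\[
X=-\varepsilon\mat{(1-a)^{-1}}{(1+a)^{-1}}{-(1+a)^{-1}}{-(1-a)^{-1}}+O(\varepsilon^3).
\]
For small $\varepsilon>0$ this matrix is invertible. Thus $s_2(\tan\Theta)>0=s_2(B)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\Delta=(-1,1)$. By Lemma \ref{l:schur}, the function
\[
\varphi(t):=\arcsin\|P-Q_t\|,\qquad t\in[0,1],
\]
is continuous with $\varphi(0)=0$. Whenever $\varphi(t)<\pi/2$, the subspace $\ran Q_t$ is the graph of an operator $X_t$ with $\|X_t\|=\tan\varphi(t)$. The results of Sections \ref{s:renorm} and \ref{s:absorb} then apply to $A+tV$, with $z\le r$.

Let $d\le\frac13$. By \eqref{e:r}, condition (i) of Theorem \ref{t:K} holds whenever $\varphi(t)<\pi/2$. Corollary \ref{c:kyfan} with $k=1$ then gives $\|X_t\|\le v/d<\sqrt2$. So $\varphi$ omits the value $\arctan\sqrt2$, and by continuity it stays below this value. In particular $\varphi(1)<\pi/2$, and Corollary \ref{c:kyfan} yields \eqref{e:main}.

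Let $d>\frac13$. By Lemma \ref{l:barrier}, $\varphi$ omits the value $\arctan\sqrt{2d}$. Hence $\varphi(1)<\pi/2$ and $\|X_1\|^2<2d$. Together with \eqref{e:r}, this is condition (ii) of Theorem \ref{t:K}. Again, Corollary \ref{c:kyfan} yields \eqref{e:main}.

The estimate \eqref{e:mainnorm} follows from Ky Fan's lemma. Finally, let $\sigma(A_0)=\{\la_0\}$. Then \eqref{e:gap} also holds for the interval $(\la_0-d,\la_0+d)\subset\Delta$. The corresponding spectral subspace of $L$ is contained in $\ran Q$. Both are graphs over $\calH_0$, so they coincide. For the smaller interval we have $a=0$, and the last claim follows from Corollary \ref{c:kyfan}.
\end{proof}

\begin{rem}
If $\la_+-\la_->2d$, the two parts of the spectrum remain separated under the weaker condition $\|B\|^2<d(\la_+-\la_-)$, see \cite{kmm05}. We do not know whether \eqref{e:main} holds in this larger range.
\end{rem}

\section{An application to Landau Hamiltonians}\label{s:appl}
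Let $\beta>0$, and consider the Landau Hamiltonian
\[
H_0=\big(-i\partial_1+\tfrac\beta2x_2\big)^2+\big(-i\partial_2-\tfrac\beta2x_1\big)^2
\]
in $L^2(\R^2)$. Its spectrum consists of the eigenvalues $E_\ell=(2\ell+1)\beta$, $\ell=0,1,\dots$, each of infinite multiplicity. The eigenprojection $P_\ell$ has a continuous kernel with
\[
|P_\ell(x,x')|^2=\frac\beta{2\pi}\,\varrho_\ell(x-x'),\qquad
\varrho_\ell(x):=\frac\beta{2\pi}\,\mathrm L_\ell\big(\tfrac\beta2|x|^2\big)^2e^{-\beta|x|^2/2},
\]
where $\mathrm L_\ell$ is the Laguerre polynomial, see, e.g., \cite{rw}. The function $\varrho_\ell$ is a probability density. For a bounded real potential $U$ we define its local mean oscillation by
\[
\MO_\ell(x):=\inf_{c\in\R}\Big(\int_{\R^2}|U(x')-c|^2\varrho_\ell(x-x')\,dx'\Big)^{1/2}.
\]

\begin{thm}\label{t:landau}
Let $u_-\le U\le u_+$, and assume that
\[
\omega:=u_+-u_-<\frac{16-4\sqrt2}7\,\beta\approx1.478\,\beta.
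\]
Let $\theta_1\ge\theta_2\ge\dots$ be the angles between $\ran P_\ell$ and the spectral subspace of $H_0+U$ for $[E_\ell+u_-,E_\ell+u_+]$. Then, for $1\le q\le2$,
\[
\sum_j\tan^q\theta_j\le\frac\beta{2\pi(2\beta-\omega)^q}\int_{\R^2}\MO_\ell(x)^q\,dx.
\]
\end{thm}
\begin{proof}
Write $H_0+U$ in the form \eqref{e:L} with $\calH_0=\ran P_\ell$. Then \eqref{e:gap} holds with
\[
\Delta=(E_\ell-2\beta+u_+,\,E_\ell+2\beta+u_-)\qquad\text{and}\qquad d=2\beta-\omega,
\]
and the spectrum of $H_0+U$ in $\Delta$ lies in $[E_\ell+u_-,E_\ell+u_+]$. For every constant $c$ we have $B^*=(I-P_\ell)(U-c)|_{\calH_0}$. Hence $\|B\|\le\omega/2<\sqrt2\,d$, and Theorem \ref{t:main} gives
\[
\sum_j\tan^q\theta_j\le d^{-q}\tr(BB^*)^{q/2}.
\]

The remaining estimate is the usual one for Hankel operators on Fock spaces, cf.\ \cite[Ch.\ 8]{z}. The unit vectors $\phi_x:=(2\pi/\beta)^{1/2}P_\ell(\cdot,x)$ belong to $\calH_0$, and
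\[
\tr T=\frac\beta{2\pi}\int_{\R^2}(T\phi_x,\phi_x)\,dx
\]
for every $T\ge0$ in $\calH_0$. Since $q\le2$, Jensen's inequality yields
\[
\big((BB^*)^{q/2}\phi_x,\phi_x\big)\le\|B^*\phi_x\|^q\le\inf_{c\in\R}\|(U-c)\phi_x\|^q=\MO_\ell(x)^q.
\]
Integration over $x$ completes the proof.
\end{proof}

\begin{rem}
The $\sin\Theta$ theorem combined with \eqref{e:apriori} gives the same estimate with the additional factor $(1+\omega^2/(4d^2))^{q/2}$. This factor tends to $3^{q/2}$ at the end of the admissible range of $\omega$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{amm} S.~Albeverio, K.~A.~Makarov, and A.~K.~Motovilov, Graph subspaces and the spectral shift function, Canad. J. Math. 55 (2003), 449--503.

\bibitem{am} S.~Albeverio and A.~K.~Motovilov, The a priori $\tan\Theta$ theorem for spectral subspaces, Integral Equations Operator Theory 73 (2012), 413--430.

\bibitem{bm} A.~V.~Baranov and A.~K.~Motovilov, The a priori $\tan\Theta$ theorem and other estimates in the subspace perturbation theory, arXiv:2612.03563.

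\bibitem{dk} C.~Davis and W.~M.~Kahan, The rotation of eigenvectors by a perturbation. III, SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem{gk} I.~C.~Gohberg and M.~G.~Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, Amer. Math. Soc., Providence, RI, 1969.

\bibitem{kmm03} V.~Kostrykin, K.~A.~Makarov, and A.~K.~Motovilov, Existence and uniqueness of solutions to the operator Riccati equation. A geometric approach, Contemp. Math. 327 (2003), 181--198.

\bibitem{kmm05} V.~Kostrykin, K.~A.~Makarov, and A.~K.~Motovilov, On the existence of solutions to the operator Riccati equation and the $\tan\Theta$ theorem, Integral Equations Operator Theory 51 (2005), 121--140.

\bibitem{m} A.~K.~Motovilov, An alternative proof of the a priori $\tan\Theta$ theorem, arXiv:1510.02316.

\bibitem{ms} A.~K.~Motovilov and A.~V.~Selin, Some sharp norm estimates in the subspace perturbation problem, Integral Equations Operator Theory 56 (2006), 511--542.

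\bibitem{n} Y.~Nakatsukasa, The $\tan\theta$ theorem with relaxed conditions, Linear Algebra Appl. 436 (2012), 1528--1534.

\bibitem{p} F.~Philipp, Relatively bounded perturbations of $J$-non-negative operators, arXiv:1903.03977.

\bibitem{rw} G.~D.~Raikov and S.~Warzel, Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials, Rev. Math. Phys. 14 (2002), 1051--1072.

\bibitem{t} C.~Tretter, Spectral Theory of Block Operator Matrices and Applications, Imperial College Press, London, 2008.

\bibitem{z} K.~Zhu, Analysis on Fock Spaces, Springer, New York, 2012.

\end{thebibliography}
\end{document}
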